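\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{geometry}
\usepackage{booktabs}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[pro]{Notation}
\newtheorem{dfn}[pro]{Definition}

\def\gr{\ensuremath{{\rm gr}_t}}
\def\I{{\rm I}}
\def\II{{\rm II}}
\def\HH{\mathcal H}
\def\LL{\mathcal L}

\title[Every rational number less than one is a growth rate]{Every rational number less than one is a growth rate of the tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every rational number $r<1$ is the growth rate of the tunnel number of infinitely many hyperbolic knots in $S^3$. In particular, the spectrum of the growth rate is dense in $(-\infty,1]$.
\end{abstract}
\maketitle

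\section{Introduction}
\label{sec:introduction}

We write $E(K)$ for the exterior of a knot or link $K$, $g(\cdot)$ for Heegaard genus, and $nK$ for the connected sum of $n$ copies of a knot $K$. The tunnel number of $K$ is $g(E(K))-1$. Its \emph{growth rate}, introduced by Kobayashi and Rieck~\cite{KR1}, is
\[\gr(K) = \limsup_{n \to \infty} \frac{g(E(nK)) - ng(E(K)) + n-1}{n-1}.\]
The set of all growth rates of knots in closed manifolds is called the \emph{spectrum}. It is contained in $(-\infty,1]$. The value $1$ is attained, but not by a knot in $S^3$~\cite{KR1}. Earlier work gives the following points of the spectrum below~$1$:
\begin{description}
\item[$0$] This is the growth rate of torus knots and of 2-bridge knots~\cite{KR1}.
\item[$-1/2$] Examples are due to Kobayashi and Saito~\cite{KS}.
\item[$1/2$] Kobayashi and Rieck~\cite{KR2} found this value for knots of Morimoto, Sakuma and Yokota~\cite{MSY}.
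\item[Near $1$] Baker, Kobayashi and Rieck~\cite{BKR} constructed, for each $\epsilon>0$, a hyperbolic knot in $S^3$ with $1-\epsilon<\gr(K)<1$. Their growth rates are estimated rather than computed.
\end{description}
The last two results rest on the formula of~\cite{KR2} for knots with no essential meridional surface. Such knots have nonnegative growth rate, and we know of no earlier example with growth rate less than $-1/2$. Our main result is:

\begin{thm}
\label{thm:main}
For every rational number $r<1$ there are infinitely many hyperbolic knots $K\subset S^3$ with $\gr(K)=r$.
\end{thm}

\begin{cor}
The spectrum of the growth rate contains every rational number in $(-\infty,1]$. In particular it is unbounded below, and its closure is $(-\infty,1]$.
\end{cor}

We do not know whether a growth rate can be irrational. Theorem~\ref{thm:main} comes from a family of knots for which we determine the tunnel number of $nK$ for all $n$:

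\begin{thm}
\label{thm:knots}
Let $h,p,m$ be positive integers with $m\ge h+p$, and let $\gamma=2h+4m+4$. There is a hyperbolic knot $K\subset S^3$ such that $g(E(nK))=f(n)$ for every $n\ge1$, where
\[f(n)=\min_{0\le j\le n}\ \max\big\{\,n\gamma-jh,\ \ n(\gamma-p)+j(m-h)+1\,\big\}.\]
\end{thm}

Let us deduce Theorem~\ref{thm:main}. Since $m\ge h+p$ we have $f(1)=\gamma$. Set $s=\gamma-ph/m$. For each $j$, the average of the two entries in the maximum, with weights $(m-h)/m$ and $h/m$, is $ns+h/m$. For $j=\lceil (np-1)/m\rceil$ the second entry is at least the first, and it is at most $ns+m$. Thus
\begin{equation}
\label{eq:f}
ns\le f(n)\le ns+m,
\end{equation}
and $\gr(K)=s-\gamma+1=1-ph/m$. Given $r<1$, write $1-r=u/v$ with $u,v$ positive integers, and take $h=p=uN$ and $m=uvN^2$ for $N\ge2$. Then $\gr(K)=r$, and different values of $N$ give knots with different tunnel numbers.

Here is the idea behind Theorem~\ref{thm:knots}. The exterior of $K$ contains three handlebodies, attached by complicated maps. A splitting of small genus must put at least two of them on the same side, and the possible choices lead to two efficient ways of splitting $E(K)$ along a meridional surface. There is nothing in between: $K$ must use one or the other, while $nK$ can use them in any proportion.

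Two external results are essential: Li's theorem on complicated gluings~\cite{Li}, and the additivity of net extent, due to Taylor and Tomova~\cite{TT2}. Joining products to a collar of the knot along annuli, so as to force the tunnel number to degenerate, is an idea of Li and Qiu~\cite{LQ}. Our upper bound develops the use of free tangles by Morimoto~\cite{Mo} and Kobayashi~\cite{Ko}, and the relative Heegaard surfaces of~\cite{KR2}. Other debts are recorded where they occur.

The sections are organized as follows.
\begin{enumerate}
\item[\S\ref{sec:prelims}] We fix conventions and state the theorems of Taylor--Tomova and Li.
\item[\S\ref{sec:construction}] We construct the knots. They depend on a choice of gluing, and we single out the \emph{faithful} gluings.
\item[\S\ref{sec:upper}] We show that $g(E(nK))\le f(n)$ for every gluing (Proposition~\ref{pro:upper}).
\item[\S\ref{sec:lower}] We show that $g(E(nK))\ge f(n)$ for faithful gluings (Proposition~\ref{pro:lower}).
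\item[\S\ref{sec:hyperbolicity}] We show that faithful gluings exist; this includes hyperbolicity (Proposition~\ref{pro:faithful}).
\end{enumerate}
Together these three propositions establish Theorem~\ref{thm:knots}.

\section{Preliminaries}
\label{sec:prelims}

Manifolds and surfaces are compact and orientable. A Heegaard splitting may divide the boundary components between its two sides in any way. A manifold is \emph{atoroidal} if every incompressible torus in it is boundary parallel. For a knot $K$ and integers $L,c\ge0$, let $K[L,c]$ be the link that consists of the connected sum of $K$ with $L$ left handed trefoils, together with $c$ small meridian circles of this sum. We take $K[L,c]$ to lie in a tubular neighborhood of $K$.

We recall some definitions from~\cite{TT1,TT2}, specialized to knots in $S^3$. Begin with a disjoint union of products $F\times[0,1]$, where $F$ is a closed surface, containing vertical arcs, and of balls, each empty or containing one trivial arc. Attach 1-handles to the surfaces $F\times\{1\}$ and to the balls. Each 1-handle is either \emph{plain} (it misses the arcs) or \emph{cored} (its core joins two endpoints of arcs and is added to them). If the resulting manifold $C$ is connected, then $C$ with this 1-manifold is a \emph{v.p.-compression body}. The surfaces $F\times\{0\}$ form $\partial_-C$, and the remaining boundary component is $\partial_+C$.

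A \emph{position} of $K\subset S^3$ (in~\cite{TT2}, an oriented multiple v.p.-bridge surface) is a closed surface $\HH=\HH^+\sqcup\HH^-$ that is transverse to $K$ and cuts $(S^3,K)$ into v.p.-compression bodies. Each component of $\HH^+$ (a \emph{thick} surface) is $\partial_+$ of both adjacent bodies, and each component of $\HH^-$ (a \emph{thin} surface) lies in $\partial_-$ of both. Moreover $\HH$ is co-oriented so that each body is a cobordism from $\partial_-$ to $\partial_+$ or the reverse. The \emph{type} of $\HH$ is the pair $(g,e)$, where
\[g=1+\tfrac12\big(\chi(\HH^-)-\chi(\HH^+)\big),\qquad e=g-1+\tfrac12\big(|\HH^+\cap K|-|\HH^-\cap K|\big).\]
In the language of~\cite{TT2}, $2g-2$ is the net Euler characteristic and $e$ is the net extent. We call $\HH$ \emph{lean} if each thin sphere meets $K$ in at least four points.

\begin{thm}[Taylor--Tomova]
\label{thm:TT}
Let $K\subset S^3$ be a prime knot and let $n\ge1$. Then $K$ has lean positions of types $(g_1,e_1),\dots,(g_n,e_n)$ with
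\[\sum g_i\le g(E(nK)),\qquad \sum e_i\le g(E(nK))-1.\]
\end{thm}

To extract this from their papers, let $t=g(E(nK))-1$. A minimal genus Heegaard surface of $E(nK)$ is a position of $nK$ of type $(t+1,t)$. Any position can be thinned to a reduced, locally thin one without increasing $g$ or $e$~\cite[\S3.1]{TT2}. The Additivity Theorem~\cite[Theorem~5.7]{TT2}, with $x=2t$, then gives $n$ positions of $K$ with $\sum(2g_i-2)\le 2t-2(n-1)$ and $\sum e_i\le t$. We may thin these too. The thin surfaces of a locally thin position are essential~\cite[Theorem~7.6]{TT1}, so for a prime knot such a position is lean.

The next statement is a special case of~\cite[Theorem~1.2, Corollary~1.6 and \S6]{Li} (numbered as in the arXiv version).

\begin{thm}[Li]
\label{thm:Li}
Let $N$ be an irreducible 3-manifold with incompressible boundary, where $\partial N$ includes a torus and a component $G$ of genus at least two. There are an essential curve $u\subset G$ and a constant $d$ with the following property. Suppose that a handlebody $H$ is glued to $G$ so that each meridian of $H$ has distance greater than $d$ from $u$ in the curve complex. Then $N\cup H$ is irreducible with incompressible boundary, $g(N\cup H)=g(N)$, and every incompressible torus in $N\cup H$ can be isotoped into $N$.
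\end{thm}

\section{The knots}
\label{sec:construction}

\begin{notation}
\label{notation:numbers}
From now on $h,p,m,\gamma,s$ are as in the introduction. We set
\[b=m+1,\qquad l=2b+1-p,\qquad R=m\gamma+m^2.\]
Note that $b\ge2$, $l\ge1$ and $\gamma=2h+4b$. We also set
\begin{align*}
(g_\I,e_\I)&=(2h+4b,\ 2h+2b+l-1)=(\gamma,\ \gamma-p),\\
(g_\II,e_\II)&=(h+4b,\ h+3b+l-2)=(\gamma-h,\ \gamma-p+m-h).
\end{align*}
\end{notation}

Let $S\times[-3,3]$ be a neighborhood of a genus $h$ Heegaard surface of $S^3$, and let $U_1$ and $U_2$ be the handlebodies above and below it. Choose a disk $D\subset S$ and let $U_3$ be the ball $D\times[-1,1]$. Take $2b$ vertical strands in ${\rm int}(D)\times[-3,3]$. Join their ends by $b$ trivial arcs in $U_1$ and $b$ trivial arcs in $U_2$ so as to form a single circle. We do this inside a ball that meets $S\times[-3,3]$ in $D\times[-3,3]$.

Next, let $D_0\subset {\rm int}(D)$ be a disk that meets two of the strands. In the interior of $D_0\times[1,3]$ replace these strands by the pretzel tangle with $l+1$ columns, having $3,\dots,3,6$ half twists of the same sign. Thus the columns stand side by side, and neighboring columns are joined by a cap at the top and a cup at the bottom. Only the last column is even, so both strands of the tangle run from bottom to top. One strand is monotone. The other has $l$ maxima, which we place above height $2$, and $l$ minima, which we place below height $2$. Call the resulting knot $K_0$.

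\begin{notation}
\label{notation:Y}
Let $H_i$ be the exterior in $U_i$ of the trivial tangle $K_0\cap U_i$, and let $G_i=\partial H_i$. Then $H_1,H_2,H_3$ are handlebodies of genus $h+b$, $h+b$, $2b$. Let
\[Y_0=S^3\setminus{\rm int}(U_1\cup U_2\cup U_3),\qquad Y=S^3\setminus{\rm int}(H_1\cup H_2\cup H_3).\]
So $Y$ is obtained from $Y_0$ by attaching $4b$ 1-handles whose cores are arcs of $K_0$. There are $b$ of them in $U_1$, $b$ in $U_2$ and $2b$ in $U_3$. We write $M[L,c]$ for the exterior of $K_0[L,c]$ in $Y$, and $M=M[0,0]$.
\end{notation}

Let $\Gamma_i$ be the subgroup of the mapping class group of $G_i$ generated by the Dehn twists about curves that bound disks in $Y$. A \emph{gluing} is a choice of $\psi_i\in\Gamma_i$ for $i=1,2,3$. Remove each $H_i$ and attach it again by $\psi_i$. Since $\psi_i$ extends to a homeomorphism of $Y$ that is the identity on the other boundary components, the result is again $S^3$. The curve $K_0\subset Y$ becomes a knot $K\subset S^3$, and $E(K[L,c])$ is the union of $M[L,c]$ and the three handlebodies.

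\begin{dfn}
A gluing is \emph{faithful} if $K$ is hyperbolic and $g(E(K[L,c]))=g(M[L,c])$ for all $0\le L,c\le 6R$.
\end{dfn}

\section{The upper bound}
\label{sec:upper}

A \emph{meridional splitting} of a knot $J$ is a decomposition $E(J)=W_+\cup_FW_-$ into two handlebodies along a surface $F$ with nonempty meridional boundary. The curves $\partial F$ cut $\partial E(J)$ into annuli, which lie alternately in $W_+$ and $W_-$. As part of the structure, some of these annuli are declared \emph{primitive}. Each primitive annulus $A$ must have a disk, properly embedded in its handlebody, that meets $A$ in one spanning arc and misses the other annuli; these disks must be pairwise disjoint. If there are $a$ primitive annuli and $a'$ other annuli, we set
\[e=-\tfrac12\chi(F),\qquad q=1-\tfrac12(a-a'),\qquad g=e+q,\]
and call $(g,e)$ the \emph{type} of the splitting. Both handlebodies have genus $e+1$.

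Suppose $A\subset W_+$ is primitive. A neighborhood of $A$ and its disk is a solid torus $A\times[0,1]$. Hence
\begin{equation}
\label{eq:summand}
W_+=W'\cup(\text{a 1-handle})\cup (A\times[0,1]),
\end{equation}
where $W'$ is a handlebody containing the other annuli of $W_+$, and the 1-handle misses all the annuli. We will use two simple facts. Attaching a solid torus to a manifold along a longitudinal annulus does not change the manifold. Attaching a 1-handle away from the annuli preserves primitivity.

\begin{lem}
\label{lem:sum}
If $J_i$ has a meridional splitting of type $(g_i,e_i)$ for $i=1,\dots,n$, then
\[g(E(J_1\#\cdots\#J_n))\le\max\Big\{\sum g_i,\ \sum e_i+1\Big\}.\]
\end{lem}

\begin{proof}
We describe four operations.

\emph{Perturbation.} Introduce a small zigzag in the knot at a point where it crosses the splitting surface. This creates two primitive annuli, so $e$ goes up by one and $q$ goes down by one.

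\emph{Sum.} Suppose a splitting of $J$ has $q\le0$, and take any splitting of $J'$. Since $a>a'$, some component of $\partial F$ lies between two primitive annuli $A_+\subset W_+$ and $A_-\subset W_-$. Form $E(J\#J')$ by identifying a neighborhood of this curve in $\partial E(J)$ with a neighborhood in $\partial E(J')$ of a boundary curve of the second splitting surface. Name the sides of the second splitting so that the signs match. By~\eqref{eq:summand}, the solid torus $A_\pm\times[0,1]$ is absorbed into the second handlebody of sign $\pm$, and the union of the two handlebodies of that sign is a handlebody. What is left of $A_\pm$ merges with the annulus of $J'$ to which it was glued, and the merged annulus is primitive if the latter was. We get a splitting of $J\#J'$ that has lost two primitive annuli. Hence both $e$ and $q$ add.

\emph{Cancellation.} Suppose there are at least four annuli, and let $A_1,A_2,A_3$ be consecutive with $A_1$ primitive, say in $W_+$. Attach a solid torus $Z$ to $E(J)$ along $A_1\cup A_2\cup A_3$, and add it to $W_+$. Write $W_+$ as in~\eqref{eq:summand} with $A=A_1$. The solid torus $Z\cup(A_1\times[0,1])$ meets $W'$ in the longitudinal annulus $A_3$, so $W_+\cup Z$ is $W'$ with a 1-handle attached. We obtain a splitting of $J$ with surface $F\cup A_2$, and so with the same $e$. The annuli $A_1$ and $A_2$ have disappeared, and $A_3$ is replaced by an annulus that is primitive if $A_3$ was.

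\emph{Closing up.} Suppose there are only two annuli $A_1,A_2$, with $A_1\subset W_+$ primitive. Attach a collar to all of $\partial E(J)$ and add it to $W_+$. By~\eqref{eq:summand} the result is a compression body, so $F\cup A_2$ is a Heegaard surface of genus $e+1$.

Now put $q_i=g_i-e_i$, and perturb one of the given splittings $\max\{0,\sum q_i-1\}$ times. Afterwards $\sum q_i\le 1$, and $\sum e_i+1$ equals the bound in the statement. Order the knots so that $q_1\le\dots\le q_n$. For $k<n$ we have $q_1+\dots+q_k\le0$; otherwise $q_k\ge1$, so $q_n\ge1$ and the total exceeds $1$. We may therefore sum the splittings one after another. The resulting splitting has $q\le1$, that is, $a\ge a'$. Cancel a primitive annulus against a neighbor, choosing a pair with one nonprimitive member whenever $a'>0$. This preserves $a\ge a'$. Repeat until two annuli remain, and close up.
\end{proof}

\begin{lem}
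\label{lem:two}
For every gluing, $K$ has meridional splittings of types $(g_\I,e_\I)$ and $(g_\II,e_\II)$.
\end{lem}

\begin{proof}
Suppose that $\Sigma$ divides $(Y_0,K_0\cap Y_0)$ into two v.p.-compression bodies with common positive boundary $\Sigma$, no cored handles, and $a$ balls containing arcs in total. Then $\Sigma\cap E(K)$ gives a meridional splitting of $K$. Indeed, each $H_i$ together with the adjacent part of the 1-handles of $Y$ and the adjacent product is a handlebody, whatever the gluing. Each side is built from such handlebodies, balls and solid tori by attaching 1-handles. The $a$ annuli around the arcs in balls are primitive, and there are $a'=4b$ other annuli.

For the first splitting, join $S\times\{2\}$ to $S\times\{-2\}$ by a vertical tube over a small disk in $S\setminus D$. One side consists of two products and a 1-handle, and contains the $l$ maxima. The other side is a ball containing $D\times[-2,2]$, with $U_3$ removed and $2h$ plain handles attached. It contains $4b$ vertical arcs that start on $\partial U_3$, and the $l$ minima. So $\Sigma$ has genus $2h$, it meets $K_0$ in $4b+2l$ points, and $a=2l$. This gives $e=2h+2b+l-1=e_\I$ and $g=e+1-(l-2b)=g_\I$.

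For the second splitting, regard $U_3$ as a vertex, with $2b$ strands leaving upwards and $2b$ leaving downwards. Slide the vertex up along the nonmonotone strand of the pretzel tangle as far as the first maximum, dragging the other $4b-1$ strands behind it. That maximum disappears. The strands that left downwards stay monotone. Each of the other $2b-1$ strands acquires one minimum, near the old location of the vertex. Now the vertex and all $l-1$ maxima lie above height $2$, all strands leave the vertex downwards, and all $l+2b-1$ minima lie below height $2$. So we may take $\Sigma=S\times\{2\}$. It has genus $h$, it meets $K_0$ in $(2b+2l-1)+(4b-1)$ points, and $a=2l+2b-2$. This gives $e=h+3b+l-2=e_\II$ and $g=e+1-(l-b-1)=g_\II$.
\end{proof}

Applying Lemma~\ref{lem:sum} to $j$ splittings of the second type and $n-j$ of the first, we obtain:

\begin{pro}
\label{pro:upper}
For every gluing and every $n\ge1$ we have $g(E(nK))\le f(n)$.
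\end{pro}

\section{The lower bound}
\label{sec:lower}

Theorem~\ref{thm:TT} produces positions, while Theorem~\ref{thm:Li} is about Heegaard splittings. We pass from the former to the latter by tying a bounded number of trefoils in the knot. The last step of the proof is the relation between bridge positions and drilled meridians used in~\cite{KR2}.

\begin{lem}
\label{lem:trefoils}
Suppose a nontrivial knot $J\subset S^3$ has a lean position of type $(g,e)$. Then $g,e\ge0$, and there are integers $L,c\ge0$ with $L\le 2g+2e$ such that
\[g(E(J[L,c]))\le g+c=e+L+1.\]
\end{lem}

\begin{proof}
Choose a handle structure on each v.p.-compression body $C$. If a cored handle joins a ball to a different piece, or a plain handle joins an empty ball to a different piece, absorb the ball and the handle into that piece. Once this is no longer possible, an empty ball occurs only when $C$ is a handlebody disjoint from $J$. Also, a cored handle touches a ball only when it closes the arc in that ball into all of $J$. Let $L$ be the total number of cored handles and $a$ the total number of balls containing an arc. Let $\delta(C)$ be the number of plain handles of $C$ minus its number of empty balls. Compare the Euler characteristics and the numbers of punctures of $\partial_+C$ and $\partial_-C$, and sum over all $C$. Each surface is counted twice, and we find
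\begin{equation}
\label{eq:count}
\sum_C\delta(C)=2e,\qquad a-L=2(e-g+1).
\end{equation}

\emph{Step 1: bounding $L$.} We claim that no $C$ is a ball with at most one arc. Otherwise, consider the body $C'$ on the other side of $\partial C$. Since $J$ is nontrivial, $\partial_-C'$ is nonempty. As $\partial_+C'$ is a sphere, $\partial_-C'$ consists of $k\ge1$ spheres, and $C'$ has at most $k-1$ cored handles. By leanness $\partial_+C'$ has at least $4k-2(k-1)\ge4$ punctures, a contradiction.

It follows that $\delta(C)\ge0$ for all $C$, so $e\ge0$. If $C$ has a ball containing an arc, then either $C$ is a solid torus with core $J$, or every ball of $C$ touches a plain handle. In the second case $C$ has at most $2\delta(C)$ balls. Thus $a\le4e+1$, and~\eqref{eq:count} gives $L\le2g+2e$.

\emph{Step 2: removing the cored handles.} Take a 2-bridge decomposition of the trefoil and delete a neighborhood of one upper bridge. What remains is a ball containing a knotted arc, and we view it as a solid cylinder whose ends contain the endpoints of the arc. It consists of an inner cylinder (the lower ball) and a collar of the side annulus of this inner cylinder. The inner cylinder contains a trivial tangle of two arcs, each starting at one end of the cylinder. The collar contains the other upper bridge, which is parallel into the annulus.

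Substitute this cylinder for a slightly thickened cored handle, matching the inner cylinder with the handle. This ties a trefoil in $J$ and does not move the surfaces. The disk that separates the two inner arcs is the cocore of a plain handle, which takes the place of the cored one. The body on the other side of the thick surface gains a boundary parallel arc, that is, a ball with an arc attached by a plain handle. Doing this $L$ times gives a position of $J[L,0]$ with the same $g$, with no cored handles, and with $a+L$ balls containing arcs. Set $c=(a+L)/2$. By~\eqref{eq:count}, $g+c=e+L+1$.

\emph{Step 3: amalgamation.} Order the thick surfaces compatibly with the co-orientation. Read the body behind each thick surface as 0- and 1-handles, and the body ahead of it as 2- and 3-handles. This is a handle decomposition of $S^3$ in which the number of 1-handles exceeds the number of 0-handles by $g-1$. The knot misses the 1- and 2-handles and is vertical in between. It meets $c$ of the 0-handles and $c$ of the 3-handles, each in a trivial arc. The feet of a 1-handle can be isotoped, in the complement of the knot, off the disks left by earlier 2-handles. So we may attach the handles in order of index. Then $J[L,0]$ is in $c$-bridge position with respect to a Heegaard surface of genus $g$; in particular $g\ge0$.

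Tube this surface along the $c$ upper bridges. The knot is now a core of the lower handlebody. The $c$ meridian circles, one around each tube, are cores of distinct solid torus summands of the upper handlebody. Hence we have a Heegaard surface of genus $g+c$ for $E(J[L,c])$.
\end{proof}

The next lemma does not involve the gluing. The colorings in its proof are of the kind that goes back to Krebes' study of pretzel tangles~\cite{Kr}.

\begin{lem}
\label{lem:homology}
For all $L,c\ge0$ there is $\sigma\in\{\I,\II\}$ such that
\[g(M[L,c])\ge\max\{g_\sigma+c,\ e_\sigma+L+1\}.\]
\end{lem}

\begin{proof}
Let $\Sigma$ be a minimal genus Heegaard surface of $M[L,c]$. One of its compression bodies, $V$, contains at least two of $G_1,G_2,G_3$. Let $G$ be the union of those that it contains.

Let $N$ be obtained from $M[L,c]$ by Dehn filling some of the boundary tori. Then $\Sigma$ is a Heegaard surface of $N$, and we write $V$ also for the filled compression body. It is obtained from $\partial_-V\times[0,1]$ by attaching some number $k$ of 1-handles, and the rest of $N$ consists of 2- and 3-handles. So $\dim H^1(N,\partial_-V;\LL)\le k$ for every rank one local system $\LL$ over a field. Since $\partial_-V$ consists of $G$ and tori,
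\begin{equation}
\label{eq:genus}
g(\Sigma)\ge 1+\sum_{G_i\subset G}\big(g(G_i)-1\big)+\dim H^1(N,\partial_-V;\LL).
\end{equation}
We apply this twice, and will verify the entries in the last two columns of the following table as lower bounds for the last term.

\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lccc@{}}
\toprule
$G$ & $\sum(g(G_i)-1)$ & first filling & second filling\\
\midrule
$G_1\cup G_2$ & $2h+2b-2$ & $2b+c+1$ & $l+L+1$\\
$G_1\cup G_3$ or $G_2\cup G_3$ & $h+3b-2$ & $b+c+1$ & $l+L$\\
$G_1\cup G_2\cup G_3$ & $2h+4b-3$ & $c+2$ & $l+L$\\
\bottomrule
\end{tabular}}
\end{center}

\emph{First filling.} Fill in the knot. The $c$ circles now bound disjoint disks, and we perform $0$-surgery on them. Then $N$ is the connected sum of $Y$ and $c$ copies of $S^1\times S^2$, and $\partial_-V=G$. Use constant coefficients. The kernel of $H^1(N)\to H^1(G)$ contains independent classes dual to the $c$ nonseparating spheres and, if $G_i\not\subset G$, to the cocores of the 1-handles of $Y$ in $U_i$. By the exact sequence of the pair, $\dim H^1(N,G)$ is the dimension of this kernel plus one less than the number of components of $G$. This gives the third column.

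\emph{Second filling.} Fill in the $c$ circles, so that $N=M[L,0]$. Regard $N$ as a subset of the original $S^3$. Let $\LL$ have fiber $\mathbb F_3$, with a loop acting by $-1$ exactly when its linking number with $K_0[L,0]$ is odd. The boundary torus is $\LL$-acyclic, so $H^1(N,\partial_-V;\LL)=H^1(N,G;\LL)$.

Choose disjoint balls in ${\rm int}(Y)$ that enclose the pretzel tangle and the $L$ knotted arcs of the trefoils. Let $B$ be the tangle exterior in one of these balls, and $P$ its punctured boundary sphere. By the Wirtinger presentation, $H^1(B,P;\LL)$ is the space of Fox 3-colorings of the tangle in which the end arcs have color $0$. For a trefoil this space is nonzero. For the pretzel tangle it has dimension at least $l$: three half twists return any pair of colors unchanged, so we may color each cap arbitrarily and give the same color to the cup below it.

When $G=G_1\cup G_2$ we use one more region, namely $B=(S\setminus{\rm int}D)\times[-\frac12,\frac12]$, with frontier $P=(S\setminus{\rm int}D)\times\{\pm\frac12\}$. It is disjoint from $G$, and we may take it to be disjoint from the balls above. The knot lies in a ball whose interior misses $B$, so $\LL$ is trivial on $B$ and $H^1(B,P;\LL)=\mathbb F_3$.

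Let $N'$ be the closure of the complement in $N$ of all these regions. It is connected and contains $G$, so $H^0(N',G;\LL)=0$. By the exact sequence of the triple, $H^1(N,N';\LL)=\bigoplus H^1(B,P;\LL)$ injects into $H^1(N,G;\LL)$. This gives the fourth column.

Now substitute the table in~\eqref{eq:genus}. The first row gives the lemma with $\sigma=\I$, and the second with $\sigma=\II$. The third row gives $g(\Sigma)\ge g_\I+c$ and $g(\Sigma)\ge e_\I+L+1+(2b-2)$, so again we may take $\sigma=\I$.
\end{proof}

\begin{pro}
\label{pro:lower}
For every faithful gluing and every $n\ge1$ we have $g(E(nK))\ge f(n)$.
\end{pro}

\begin{proof}
Consider a lean position of $K$ of type $(g,e)$ with $g,e\le R$. The integers $L,c$ of Lemma~\ref{lem:trefoils} satisfy $L\le4R$ and $c\le5R+1\le6R$. By faithfulness,
\[g(M[L,c])=g(E(K[L,c]))\le g+c=e+L+1.\]
Comparing with Lemma~\ref{lem:homology}, we conclude that
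\begin{equation}
\label{eq:dominates}
g\ge g_\sigma\ \text{ and }\ e\ge e_\sigma\qquad\text{for some }\sigma\in\{\I,\II\}.
\end{equation}

Let $\Phi(g,e)=(m-h)g+he$. Then $\Phi(g_\I,e_\I)=\Phi(g_\II,e_\II)=ms$. So a lean position with $g,e\le R$ has $\Phi\ge ms$. Any other lean position has $\Phi>R\ge ms+m^2$, because $g,e\ge0$ and both coefficients of $\Phi$ are at least $1$.

The knot $K$ is hyperbolic, hence prime. Take positions of types $(g_i,e_i)$ as in Theorem~\ref{thm:TT}. By Proposition~\ref{pro:upper} and~\eqref{eq:f},
\[\sum\Phi(g_i,e_i)\le m\,g(E(nK))\le nms+m^2.\]
Therefore $g_i,e_i\le R$ for every $i$, and each $(g_i,e_i)$ satisfies~\eqref{eq:dominates}. Say that we use $\sigma=\II$ for $j$ of them and $\sigma=\I$ for the rest. Then
\begin{align*}
g(E(nK))&\ge\sum g_i\ge n\gamma-jh,\\
g(E(nK))&\ge\sum e_i+1\ge n(\gamma-p)+j(m-h)+1,
\end{align*}
and so $g(E(nK))\ge f(n)$.
\end{proof}

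\section{Hyperbolicity}
\label{sec:hyperbolicity}

To find a faithful gluing we must check the hypotheses of Theorem~\ref{thm:Li}, and find complicated maps inside the groups $\Gamma_i$.

\begin{lem}
\label{lem:atoroidal}
Each $M[L,c]$ is irreducible with incompressible boundary, and $M$ is atoroidal.
\end{lem}

\begin{proof}
Let $Q$ be the exterior of the pretzel tangle in $D_0\times[1,3]$, and let $P\subset\partial Q$ be the four-punctured sphere. The tangle has no closed component, so $Q$ is irreducible. Its double branched cover is Seifert fibered over a disk with $l+1\ge2$ exceptional fibers, so it has incompressible boundary. Hence $P$ is incompressible in $Q$. Two copies of the tangle form a pretzel link with a reduced, prime, alternating diagram and at least four columns. This is not a $(2,k)$ torus link, so it is hyperbolic by Menasco~\cite{Me}. An incompressible torus in $Q$ would thus be boundary parallel in the link exterior. Every component of the link meets the sphere, so the region of parallelism would contain $P$. This is impossible, as $\pi_1(P)$ is nonabelian and injects. So $Q$ contains no incompressible torus.

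Let $D^+$ be a disk slightly larger than $D$. A family $\mathcal A$ of disjoint annuli cuts $M$ into the following pieces:
\begin{enumerate}
\item a collar $T^2\times[0,1]$ of the boundary torus, which contains the parts of $M$ in the 1-handles of $Y$ and meets the other pieces in meridional annuli;
\item the solid torus ${\rm cl}(D^+\setminus D)\times[-3,3]$, which meets the other pieces in three longitudinal annuli;
\item three products $F\times[0,1]$, attached along $\partial F\times[0,1]$, where $F$ is ${\rm cl}(S\setminus D^+)$, or $D$ with $2b$ holes, or ${\rm cl}(D\setminus D_0)$ with $2b-2$ holes;
\item the manifold $Q$, attached along $\partial D_0\times[1,3]$ and the annuli around its two strands.
\end{enumerate}
In~(3) we always have $\chi(F)<0$. Every piece is irreducible, and both the annuli and the complementary parts of its boundary are incompressible in it. No piece contains a disk whose boundary meets $\mathcal A$ in a single spanning arc. This is clear for~(1) and~(2), and in~(3) and~(4) the annuli separate the top of the piece from its bottom. The usual innermost circle and outermost arc arguments now show that $M$ is irreducible with incompressible boundary. The same follows for $M[L,c]$, which is obtained by gluing to the boundary torus of $M$ a product of a planar surface and a circle, with $L$ trefoil exteriors attached.

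Let $T\subset M$ be an incompressible torus that meets $\mathcal A$ minimally. Each annulus of $\mathcal A$ is adjacent to a piece of kind~(3) or~(4). So if $T\cap\mathcal A\ne\emptyset$, then $T$ meets such a piece in an incompressible annulus $A$, bounded by cores of annuli of $\mathcal A$. In a product with $\chi(F)<0$, such an annulus is parallel into $\mathcal A$. The same holds in $Q$. Indeed, the cores of the three annuli represent primitive classes in $H_1(Q)=\mathbb Z^2$ that are distinct up to sign, so $\partial A$ lies on one annulus. Together with part of that annulus, $A$ forms a compressible torus that does not lie in a ball. This torus bounds a solid torus, in which the core of $A$ is a longitude because it is primitive in $H_1(Q)$. In both cases we contradict minimality. Hence $T$ lies in one piece, which can only be the collar.
\end{proof}

The following lemma adapts the method of Minsky, Moriah and Schleimer~\cite{MMS}, and uses the pants criterion of Kobayashi and Hempel (see~\cite{He}).

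\begin{lem}
\label{lem:pA}
For $i=1,2,3$ there is $\varphi_i\in\Gamma_i$ such that, for every essential curve $u\subset G_i$, the distance in the curve complex from $u$ to the set of images under $\varphi_i^k$ of meridians of $H_i$ tends to infinity with $k$.
\end{lem}

\begin{proof}
We drop the index $i$. We use a standard fact about twisting~\cite{Iv}. If a measured lamination crosses each of the disjoint curves $y_1,\dots,y_r$, then its images under products of powers of the twists about these curves accumulate projectively on any given positive combination $\sum w_jy_j$.

Let $\mu,\mu'\subset G$ bound the cocores of two different 1-handles of $Y$. They are not isotopic, and each meets some meridian of $H$ exactly once. Let $\mathcal C$ be the set of curves that bound a once-holed torus containing $\mu$. Each of them is a band sum of two copies of $\mu$, and so bounds a disk in $Y$. Applying a high power of a pseudo-Anosov map of $G\setminus\mu$, we find a member of $\mathcal C$ that crosses any finitely many given curves other than $\mu$. The same is true for $\mu'$. So every essential curve crosses a curve that bounds a disk in $Y$, and therefore has infinite $\Gamma$-orbit. Thus $\Gamma$ is infinite and irreducible, and by Ivanov~\cite{Iv} it contains a pseudo-Anosov map $\varphi_0$.

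Since $\mu$ meets a meridian once, we can identify $H$ with $F\times[0,1]$, where $F$ is planar, so that $\mu$ is one of the components $x_0=\mu,x_1,\dots,x_r$ of $\partial F\times\{\frac12\}$. Choose arcs that cut $F$ into hexagons. The disks over these arcs bound a pants decomposition of $G$. Let $\mathcal U$ be the set of measured laminations whose intersection numbers with the three cuffs of each pair of pants satisfy the strict triangle inequalities. This set is open and invariant under scaling. It contains $x_0+\dots+x_r$, which meets each cuff twice. It contains no meridian of $H$. Indeed, a meridian either misses all the cuffs or, by an outermost arc argument, contains an essential arc in a pair of pants with both ends on one cuff. In the latter case it meets that cuff more often than the other two together.

Take a member of $\mathcal C$ that crosses $x_1,\dots,x_r$. Twists about these curves preserve $\mathcal C$, so $x_1+\dots+x_r$ is a projective limit of members of $\mathcal C$. Hence $\mu+wy\in\mathcal U$ for some $y\in\mathcal C$ and $w>0$. The repelling lamination $\lambda$ of $\varphi_0$ crosses both $\mu$ and $y$, and the twists about these curves belong to $\Gamma$. So $\theta(\lambda)\in\mathcal U$ for some $\theta\in\Gamma$. Let $\varphi=\theta\varphi_0\theta^{-1}$. Its repelling lamination $\theta(\lambda)$ is not a projective limit of meridians of $H$.

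We finish as in~\cite{He}. Suppose that, for infinitely many $k$, a path of bounded length joins $\varphi^{-k}(u)$ to a meridian. Pass to a subsequence along which the paths have the same length and each vertex converges projectively. Consecutive limits have intersection number zero, and the first limit is $\theta(\lambda)$, which is filling and uniquely ergodic. So all the limits equal $\theta(\lambda)$. The last one is a limit of meridians, a contradiction.
\end{proof}

\begin{pro}
\label{pro:faithful}
There is a faithful gluing.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:atoroidal}, Theorem~\ref{thm:Li} applies to each of the finitely many manifolds $M[L,c]$ with $0\le L,c\le6R$. By Lemma~\ref{lem:pA}, we can choose $k_1$ so that attaching $H_1$ by $\varphi_1^{k_1}$ satisfies the distance hypothesis for all of them. The resulting manifolds are irreducible with incompressible boundary, their Heegaard genera are unchanged, and $M\cup H_1$ is atoroidal. Repeat the argument with this new finite family to attach $H_2$ by $\varphi_2^{k_2}$, and once more to attach $H_3$ by $\varphi_3^{k_3}$.

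For the resulting knot $K$ we have $g(E(K[L,c]))=g(M[L,c])$ for all $0\le L,c\le 6R$, and $E(K)$ is atoroidal. By Lemma~\ref{lem:homology}, $g(E(K))=g(M)\ge h+4b>2$, so $K$ is neither trivial nor a torus knot. By Thurston~\cite{Th}, $K$ is hyperbolic.
\end{proof}

\end{document}
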